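\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{Hydrodynamics without boosts at all orders in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the constitutive relations of a fluid with symmetry $\mathbb{R}_t\times\mathrm{ISO}(d)\times\mathrm{U}(1)$ at every order of the gradient expansion, for all $d\geq2$, with or without parity. We solve the second law on general backgrounds and obtain closed generating functions for the numbers of hydrostatic, non-dissipative and dissipative transport coefficients. In $d=3$ the known first-order count $29=3+9+17$ is followed by $575=39+272+264$ at second order. Without parity the first-order theory has 42 functions and two constants. We also prove that the second law, if imposed in flat space only, forces no equality among transport coefficients at any order.
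\end{abstract}

\tableofcontents

\section{Introduction}

A fluid that moves through a medium has a preferred rest frame. Conservation of energy, momentum and charge still governs its slow evolution, but no boost symmetry relates the three currents, and the speed of the flow becomes a thermodynamic variable. The number of allowed gradient terms is therefore large, and listing them one by one soon becomes impractical.

The ideal theory and its linear perturbations at rest were developed in \cite{perfect}. Novak, Sonner and Withers \cite{NSW} constructed the nonlinear first-order constitutive relations in flat space and found 29 coefficients. The second law was then solved on curved backgrounds, by de Boer et al.\ for a neutral fluid \cite{dB} and by Armas and Jain for a charged one \cite{AJ}. The charged fluid has 3 hydrostatic, 9 non-hydrostatic non-dissipative and 17 dissipative coefficients. These classifications stop at first order and assume parity. Parity-odd terms have been studied for Lifshitz fluids in a different formulation \cite{HMO}, but we know of no general classification of them, nor of any at second order.

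In this paper we remove both restrictions. We give a basis of constitutive relations at every order, regular at zero velocity. We show that the strictly dissipative solutions of the second law correspond one-to-one, modulo changes of frame, to a hydrostatic functional together with a flux that is free apart from one first-order inequality. Our main result is the set of generating functions \eqref{main} that count these data. We also determine what the second law implies without background fields, which is the setting of \cite{NSW}.

Several of our tools come from relativistic hydrodynamics. The hydrostatic functional was introduced in \cite{Ban,Jen} and the off-shell form of the second law was used in \cite{Log,HLR}. Bhattacharyya \cite{Bha} argued that the existence of this functional, together with first-order inequalities, is equivalent to the second law, and introduced the completion of squares that we use below; see also \cite{GL}. The division of transport into classes follows \cite{HLR}, and \cite{AJ} outlines how it applies without boosts. We adapt these arguments, prove that the resulting parametrisation is unique, and make it quantitative. For the counting we borrow the Hilbert series of effective field theory \cite{HLMM}, which has to be modified because transport coefficients are functions rather than constants. Earlier counts at high order treat relativistic fluids at a fixed order \cite{Bha2,GK} or the linearised theory \cite{Hel,GV}.

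\section{Non-boost-invariant hydrodynamics}

We proceed in three steps. We first use the flow itself to define coordinates, which separates the gradients that survive in equilibrium from those that do not. We then solve the second law, and finally count the functions in the solution.

Throughout, a \emph{local} expression is covariant, gauge invariant, smooth in the thermodynamic variables and polynomial in derivatives. Its \emph{order} is the number of derivatives, and all series are formal. The U(1) symmetry is not anomalous. We set $G=\mathrm{O}(d)$ if parity is preserved and $G=\mathrm{SO}(d)$ otherwise.

\subsection{The ideal fluid}

As in \cite{dB,AJ}, the background $g=(\tau,h,A)$ consists of a clock form, a spatial metric of rank $d$ and a gauge field. The preferred frame is the vector $\ell$ with $h(\ell,\cdot)=0$ and $\tau(\ell)=1$. We write $e=\sqrt{\det(h+\tau\otimes\tau)}$ and $\nabla\cdot K=e^{-1}\partial_\mu(eK^\mu)$. The fluid is described by $B=(\beta^\mu,\Lambda)$, with
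\[
T=1/\tau(\beta),\qquad u=T\beta,\qquad v=u-\ell,\qquad \nu=\mu/T=\Lambda+A(\beta).
\]
The pair $(T,\nu)$ ranges over an open rectangle and $v$ over an open ball centred at zero. The pressure satisfies $dP=s\,dT+n\,d\mu+\frac12\rho\,dv^2$. We assume that $s>0$ and that the Hessian of $P$ in $(T,\mu,v^i)$ is invertible.

We collect the currents into one object $\cT$, paired with variations of the background:
\[
\cT\cdot\delta g=j^\mu\delta A_\mu-\epsilon^\mu\delta\tau_\mu+\tfrac12t^{\mu\nu}\delta h_{\mu\nu}.
\]
Let $\delta_\xi$ be an infinitesimal diffeomorphism and gauge transformation. One integration by parts,
\begin{equation}\label{Edef}
\cT\cdot\delta_\xi g=\xi\cdot E+\nabla\cdot(\cT\xi),
\end{equation}
defines the current $\cT\xi$ and the conservation equations $E=0$. The ideal currents are given by $e\,\cT_0\cdot\delta g=\delta(eP)$ at fixed $B$. They satisfy $\nabla\cdot(P\beta)=\cT_0\cdot\delta_Bg$ and $P\beta-\cT_0B=su$, so that $\nabla\cdot(su)=B\cdot E_0$.

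Choose coordinates $(\sigma,y^i)$ and a gauge in which $\beta=\partial_\sigma$ and $\Lambda=0$. Then
\begin{equation}\label{KK}
\tau=\frac{d\sigma+a}{T},\qquad A=\nu(d\sigma+a)+\cA,\qquad h=\gamma_{ij}(dy^i+v^i\tau)(dy^j+v^j\tau),
\end{equation}
with $a=a_idy^i$, $\cA=\cA_idy^i$ and $e=\sqrt\gamma/T$. The pair $(g,B)$ has been replaced by the fields
\[
\phi=(T,\nu,v^i),\qquad \psi=(a_i,\cA_i,\gamma_{ij}),
\]
which are arbitrary functions of $(\sigma,y)$. The residual symmetries are the $\sigma$-independent transformations. These act as spatial diffeomorphisms and as gauge transformations of $a$ and $\cA$. Covariant derivatives are built from $\partial_\sigma$ and $D_i=\partial_i-a_i\partial_\sigma$.

The operation $\delta_B$ is now $\partial_\sigma$, which we denote by a dot. We call a configuration \emph{stationary} if it is independent of $\sigma$, and we set $X=\dot\psi$. Invariance of $\int eP$ under joint transformations of $g$ and $B$ gives the ideal equations in the form
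\begin{equation}\label{ideal}
eE_0=-\dot q,\qquad q=e\,\frac{\partial P}{\partial B}=\sqrt\gamma\,\big(n,\;-s,\;\rho v_i-sa_i+n\cA_i\big).
\end{equation}
Our assumption on the Hessian says that $\partial q/\partial\phi$ is invertible.

\subsection{Derivative corrections}

A constitutive relation is a local series $\cT=\cT_0+\cT_1+\dots$. Two of them are \emph{equivalent} if they are related by a redefinition $B\to B+\delta B$ of positive order and by terms that vanish on shell.

\subsubsection{Field redefinitions}

Decompose the currents as $\cT\cdot\delta g=Q\cdot\delta\phi+J\cdot\delta\psi$. The components $Q$ are combinations of the densities and $J$ of the fluxes. Since mixed derivatives of $eP$ commute, the leading effect of a redefinition is
\begin{equation}\label{frame}
e\,\cT\cdot\delta g\;\longrightarrow\;e\,\cT\cdot\delta g+\delta B\cdot\delta q ,
\end{equation}
where $\delta q$ is the variation of $q$ induced by $\delta g$. Taking $\delta\psi=0$ shows that $Q$ shifts by an invertible linear function of $\delta B$.

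\subsubsection{Tensor structures and the equations of motion}

Let $V$ be the vector representation of $G$. The fields $\phi$ and $\psi$ transform in
\[
U=2+V,\qquad Y=2V+S^2V,
\]
and the parameters of the residual symmetries also transform in $U$.

Fix a point, placed at $\sigma=y=0$. The Taylor coefficients of degree $m+1$ of these parameters fill $U\otimes S^{m+1}V$. They shift the coefficients of degree $m$ of $\psi(0,y)$ by gradients and symmetrised gradients, and for $m\geq1$ this action is free. We use it order by order to impose $a_iy^i=\cA_iy^i=0$ and $\gamma_{ij}y^j=y^i$ on the slice $\sigma=0$, which leaves only $G$. Local tensors are thus exactly the $G$-equivariant functions of $\phi$ and of the remaining Taylor coefficients.

By \eqref{ideal}, the coefficients that involve $\dot\phi$ can be exchanged, order by order, for $E$ and its derivatives. We call the other coefficients of positive order \emph{letters}. They take arbitrary values on formal solutions, and they are of two kinds.
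\begin{itemize}
\item \emph{Hydrostatic letters} contain no $\sigma$-derivative. They correspond to the spatial derivatives of $\phi$, and to $da$, $d\cA$, the curvature of $\gamma$ and their spatial derivatives.
\item \emph{$X$-letters} are $X$ and all its derivatives in the $d+1$ directions.
\end{itemize}
We identify a representation with its character at $k\in G$ and weight order $m$ by $z^m$. With $Z=\sum_mz^mS^mV=1/\det(1-zk)$, the two kinds of letters have characters
\begin{equation}\label{letters}
\sH=(U+Y)(Z-1)-\frac{U}{z}\,(Z-1-zV),\qquad \sX=\frac{z\,YZ}{1-z}.
\end{equation}
Polynomials in letters of character $F$ have character $\PE[F]=\exp\sum_{m\geq1}F(z^m,k^m)/m$.

We write $I$ for the ideal of expressions that vanish on stationary configurations. Each Taylor coefficient equals the corresponding covariant derivative up to terms built from coefficients of lower order. By induction on the order, $I$ is therefore generated by $\delta_Bg$ and its covariant derivatives. If $E\in I$, then on shell $\dot\phi$ is a series in which every term contains an $X$-letter, and $I$ is generated by $X$ and its covariant derivatives.

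\subsubsection{Constitutive relations and choice of frame}

By \eqref{frame}, the corrections to $Q$ can be removed order by order. This is the density frame of \cite{AJ}. It fixes the frame completely, since the lowest term of $\delta B$ that is non-zero on shell would change $Q$. Each equivalence class therefore has exactly one representative with $Q=Q_0$ and with $J$ a function of $\phi$ and the letters.

It remains to describe the dependence on $v$. Let $R$ be a finite-dimensional representation of $G$, and expand a smooth equivariant $R$-valued function of $(T,\nu,v)$ in spherical harmonics. Only finitely many harmonics occur. By smoothness, each is a homogeneous harmonic polynomial in $v$ times a smooth function of $(T,\nu,v^2)$. By Frobenius reciprocity the number of these functions is
\[
\av{R}=\int_{G_v}dk\;R(k),
\]
where $G_v=\mathrm{O}(d-1)$ or $\mathrm{SO}(d-1)$ is the stabiliser of a non-zero velocity and $dk$ is its normalised Haar measure.

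A basis at order $r$ is thus obtained by taking $Y$ times the polynomials of order $r$ in the letters, projecting onto each traceless symmetric tensor representation, and contracting with factors of $v$. No inverse powers of $v^2$ appear. The size of this basis is the coefficient of $z^r$ in
\begin{equation}\label{all}
\cN_{\rm all}=\av{Y\,\PE[\sH+\sX]}.
\end{equation}

\subsection{Entropy current}

A constitutive relation \emph{obeys the second law} if there is a local current $S=su+O(\partial)$ whose divergence $\Delta$ is non-negative on shell. For a formal series this has the following meaning. Substitute a power series in $\varepsilon$ for $\phi$, and a series divisible by $\varepsilon^m$ for each letter of order $m$. The result must vanish or have a positive leading coefficient. This definition allows any hierarchy among the gradients of a slowly varying flow, and it does not depend on the frame.

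We use two published results.

\emph{Algebraic Poincar\'e lemma} \cite{BBH}. Consider forms on flat space whose components are polynomials of fixed positive degree in unconstrained fields and their derivatives. A closed form below the top degree is exact. So is a top form with vanishing Euler--Lagrange derivative.

\emph{Covariant Poincar\'e lemma} \cite{BDK,Wald}. Let $w^i$ be a local vector built from $\phi$ and $\psi$ in $d$ dimensions, with $\nabla_iw^i=0$ identically. Then $w^i=\nabla_jM^{ij}+(*\omega)^i$. Here $M$ is local and antisymmetric, and $\omega$ is a constant-coefficient polynomial of form degree $d-1$ in $da$, $d\cA$ and the Pontryagin forms of $\gamma$. (The homotopy of \cite{Wald} handles the smooth dependence on $\phi$, whose range is convex.) Note that $\omega=0$ unless $d$ is odd and parity is broken.

\subsubsection{Hydrostatic currents}

Suppose that we have an off-shell identity
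\begin{equation}\label{adiab}
\nabla\cdot N=\cT\cdot\delta_Bg+\Delta .
\end{equation}
Writing $eN=\sqrt\gamma\,(L\,\partial_\sigma+w^iD_i)$, it reads
\begin{equation}\label{adiab2}
\partial_\sigma\big[\sqrt\gamma\,(L-a_iw^i)\big]+\partial_i(\sqrt\gamma\,w^i)=e\,(\cT\cdot\delta_Bg+\Delta).
\end{equation}
Assume for now that $\Delta\in I^2$. On stationary configurations \eqref{adiab2} then gives $\nabla_iw^i=0$.

Next, add $\sigma(\delta\phi,\delta\psi)$ to a stationary configuration, with a variation of compact support in $y$. Integrate \eqref{adiab2} over the slice $\sigma=0$ and keep the linear terms. The parts of $L$ and $w$ that already contain a dot drop out, because second $\sigma$-derivatives vanish. We find that on stationary configurations
\begin{equation}\label{var}
\int d^dy\;e\,\cT\cdot\delta g=\delta W,\qquad W=\int d^dy\,\sqrt\gamma\,(L-a_iw^i).
\end{equation}
Apply the covariant Poincar\'e lemma to $w$. After integration by parts, $M$ contributes a multiple of $M^{ij}(da)_{ij}$, which we absorb in $L$. Thus
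\begin{equation}\label{W}
W=\int d^dy\,\sqrt\gamma\,L-\int a\wedge\omega,\qquad L=P/T+O(\partial),
\end{equation}
with $L$ a scalar function of $\phi$ and the hydrostatic letters. We identify two functionals if they have the same variation.

Conversely, take any $W$ of the form \eqref{W}, and build a current from $L$ and $w=*\omega$. Its divergence lies in $I$. Integrating by parts until no derivative acts on $\delta_Bg$, we obtain local series $N_W$ and $\cT_W=\cT_0+O(\partial)$ with
\begin{equation}\label{TW}
\nabla\cdot N_W=\cT_W\cdot\delta_Bg .
\end{equation}
We fix one such choice for each $W$, order by order. The integration by parts changes the current only by an element of $I$, so $\cT_W$ satisfies \eqref{var} with the given $W$. Since $W$ is invariant under the residual symmetries, \eqref{Edef} shows that $\cT_W$ is conserved on stationary configurations.

\subsubsection{General solution}

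Consider the constitutive relations
\begin{equation}\label{sol}
\boxed{\;\cT\cdot\delta g=\cT_W\cdot\delta g+J\cdot\delta\psi,\qquad J=-\cD X+J_2+J_3+\dots\;}
\end{equation}
From now on $J$ denotes a series in the letters in which every term contains an $X$-letter, and $\cD$ is a matrix depending on $\phi$. For these relations $E\in I$, so stationary configurations are exact solutions.

\medskip
\noindent\textbf{Theorem.}
\emph{(a) Every constitutive relation that obeys the second law is equivalent to one of the form \eqref{sol} with $X\cdot\cD X\geq0$.}

\emph{(b) If $X\cdot\cD X$ is positive definite, then \eqref{sol} obeys the second law for every $W$ and all $J_2,J_3,\dots$.}

\emph{(c) Two equivalent relations of the kind in (b) have the same $W$ and the same $J$.}

\paragraph{Proof of (a).}
Write $\Delta$ in terms of letters. It is then non-negative off shell as well. The difference $\nabla\cdot S-\Delta$ is a combination of $E$ and its derivatives, with leading term $B\cdot E_0$. Integration by parts turns it into $\tilde B\cdot E$ with $\tilde B=B+O(\partial)$, and changes $S$ only by terms that vanish on shell. We take $\tilde B$ as the new fluid variable and drop the tilde. By \eqref{Edef}, the current $N=S+\cT B$ satisfies \eqref{adiab}.

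We now show that $\Delta\in I^2$. On stationary configurations $e\Delta=\partial_i(\sqrt\gamma w^i)$. The lowest-order term that survives there is pointwise non-negative, and its integral vanishes on any configuration that is homogeneous outside a ball. Such configurations realise all values of $\phi$ and the hydrostatic letters at a point, so this term is zero. Hence $\Delta\in I$. If $\Delta$ had a part linear in dotted quantities, multiplying all of these by $\pm\varepsilon^M$ with $M$ large would give a leading coefficient of either sign. So $\Delta\in I^2$.

Equations \eqref{var} and \eqref{W} now apply, and $R=\cT-\cT_W$ lies in $I$. Order by order, we eliminate $\dot\phi$ from $R$ and remove its $Q$-component by a redefinition $\delta B\in I$. Both operations generate only terms in $I$, and we arrive at \eqref{sol}.

To obtain the inequality, subtract \eqref{TW} from \eqref{adiab} at second order. This shows that the quadratic form $R_1\cdot\delta_Bg+\Delta_2$ in $(\dot\phi,\dot\psi)$ is a divergence. Integrate it over one period of a small, $y$-independent perturbation proportional to $\sin\sigma$. The form must vanish on the direction of the perturbation, which is arbitrary. By \eqref{ideal} and \eqref{frame}, a redefinition changes $R_1\cdot\delta_Bg$ only by a multiple of $E_0$. On shell we therefore have $X\cdot\cD X=\Delta_2\geq0$. \hfill$\square$

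\paragraph{Proof of (b).}
By \eqref{Edef} and \eqref{TW}, the current $S=N_W-\cT B$ has on-shell divergence $-J\cdot X\in I^2$. Let $\cD_s$ be the symmetric part of $\cD$. Suppose that we have corrected $S$ so that
\begin{equation}\label{square}
\nabla\cdot S=(X+\Xi)\cdot\cD_s(X+\Xi)+\Theta ,
\end{equation}
with $\Xi\in I$ of order at least two and $\Theta\in I^2$ of order at least $m\geq3$. Initially this holds with $\Xi=0$ and $m=3$.

Integrate by parts to strip the derivatives from one factor of $X$ in each term of $\Theta_m$. As $\cD_s$ is invertible, this gives $\Theta_m=2X\cdot\cD_s\zeta+\nabla\cdot K$ up to terms of higher order in $I^2$. Here $\zeta\in I$ and $K\in I^2$ have order $m-1$. Replace $S$ by $S-K$ and $\Xi$ by $\Xi+\zeta$. The new terms $\Xi\cdot\cD_s\zeta$ and $\zeta\cdot\cD_s\zeta$ lie in $I^2$ and have order at least $m+1$. So \eqref{square} holds with $m+1$ in place of $m$. Iterating gives a formal series $S$ with $\Theta=0$. \hfill$\square$

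\paragraph{Proof of (c).}
Let the two relations be connected by $B'=B+\delta B$. A stationary configuration $(g,B)$ solves the first theory, so $(g,B')$ solves the second. The entropy current of the second theory is then a local function of the hydrostatic letters of $(g,B)$. Its divergence is non-negative, so it vanishes by the argument used in (a).

By \eqref{square} with $\Theta=0$, this means $X'+\Xi'=0$. Every term of $\Xi'$ contains $X'$ and at least one more derivative, so $X'$ can have no lowest-order term. Thus $X'=0$, and the equations of motion give $\delta_{B'}g=0$.

The lowest-order term of $\delta B$ is therefore a symmetry of every stationary background. Take a configuration that is homogeneous outside a ball. This term has positive order, so it vanishes there. A Killing vector of $h+\tau\otimes\tau$ that vanishes on an open set is zero. The gauge parameter is then constant, and also zero. Hence $\delta B=0$ on stationary configurations, and \eqref{var} gives $W=W'$.

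Finally, consider the lowest order at which $\delta B$ or $J-J'$ is non-zero on shell. The $Q$-component of \eqref{frame} forces $\delta B$ to vanish at this order, and then so does $J-J'$. \hfill$\square$

\subsection{Counting the transport coefficients}

A transport coefficient is a free function of the three variables $(T,\nu,v^2)$. The number of coefficients in $J$ follows directly from section 2.2.3. The counts for $W$ and for entropy production need more work, because integration by parts differentiates the coefficient functions.

\subsubsection{Hydrostatic transport coefficients}

We remove the freedom to integrate by parts by acting on $T$ alone. Let $\cP$ be the polynomials in $\partial_iT,\partial_i\partial_jT,\dots$ on flat space, with no undifferentiated $T$.

In polynomial degree $m\geq2$, the algebraic Poincar\'e lemma holds within $\cP$. To see this, let $\eta$ be a primitive supplied by the lemma, which may contain undifferentiated $T$. Then $\partial\eta/\partial T$ is closed and has positive degree $m-1$. It is therefore zero or equal to $d\eta'$ for some $\eta'$. Choose a polynomial $\eta''$ with $\partial\eta''/\partial T=\eta'$. Then $\eta-d\eta''$ is a primitive in $\cP$.

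Let $C$ consist of the constants together with a graded, $G$-invariant complement to $\partial_i\cP$ among the polynomials of degree at least two. Those polynomials have character $\PE[Z-1]-Z$. Exactness, together with $\sum_p(-z)^p\Lambda^pV=Z^{-1}$, gives the character of $C$:
\begin{equation}\label{C}
1+Z^{-1}\big(\PE[Z-1]-Z\big)=Z^{-1}\PE[Z-1].
\end{equation}
We say that $L$ is in \emph{normal form} if it depends on the derivatives of $T$ through elements of $C$.

Every $L$ can be brought to normal form. A covariant divergence equals the flat divergence acting on $T$ alone, plus terms with fewer derivatives on $T$. Modulo such terms, $f(T)\partial_iT$ is a divergence. For $p^i\in\cP$ of positive degree, $f(T)\partial_ip^i$ can be exchanged for $-f'(T)\,\partial_iT\,p^i$, which has higher degree and the same order. The process ends after finitely many steps.

Now suppose that $L$ is in normal form and $\delta W/\delta T=0$. Among the terms with the most derivatives on $T$, take those of lowest degree $m$ in $\cP$. If $m\geq2$, the part of $\delta W/\delta T$ with that many derivatives on $T$ and of degree $m-1$ is the flat Euler--Lagrange derivative of a non-zero element of $C$. This cannot vanish. So $L$ contains no derivatives of $T$, and then $\partial L/\partial T=0$.

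The only redundancy in the normal form is thus independent of $T$, and involves functions of two variables only. Multiplying \eqref{C} by the polynomials in the other hydrostatic letters, we find that the coefficients in $W$ are counted by $\av{Z^{-1}\PE[\sH]}$.

Truncating the expansion does not lower the count. Suppose that two sets of data $(W,J)$ first differ at order $r$, and give equivalent currents through that order. By \eqref{frame} and \eqref{var}, the difference $W_r$ satisfies $\delta W_r=\int\delta B\cdot\delta q$. It is therefore unchanged by deformations that preserve $q$. A local rescaling of $\gamma$ at fixed $q$ rescales $s$, so near any state it can be used to make $s$ constant. Hence $W_r$ is determined by its coefficient functions on a surface of constant $s$, and these depend on only two variables. The difference $J_r$ is in turn fixed by $W_r$ through the frame condition.

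\subsubsection{Non-dissipative transport coefficients}

We call $J_r$ \emph{non-dissipative} if, on using the ideal equations, $J_r\cdot X$ is the divergence of a current in $I^2$. Such a term can be removed from the entropy production at its own order. For $r=1$ these terms are the antisymmetric part of $\cD$. To count the dissipative coefficients we need the scalars in $I^2$ modulo such divergences.

Arrange the terms of a given order by increasing number of $X$-letters, and then by decreasing number of derivatives on those letters. The leading part of $\nabla\cdot K$ is then the flat $(d+1)$-dimensional divergence acting on the $X$-letters alone. Let $C'$ be a graded, invariant complement to the flat divergences among the polynomials of degree at least two in these letters. Since $X$ is unconstrained, the algebraic Poincar\'e lemma gives $C'$ the character
\[
(1-z)\,Z^{-1}\big(\PE[\sX]-1-\sX\big).
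\]

Subtracting divergences repeatedly brings any scalar in $I^2$ to a form in which the $X$-letters appear only through $C'$. This form is unique. Indeed, if such an expression equals $\nabla\cdot K$, the leading part of $K$ has zero flat divergence and is a flat curl. Subtracting the corresponding covariant curl moves $K$ further along the finite ordering, and eventually gives $K=0$.

The map from $J_r$ to this form of $J_r\cdot X$ is triangular in the same ordering. Its leading part is a surjective linear map with constant coefficients. We can therefore parametrise $J_r$ by the coefficients of the entropy production at order $r+1$, together with free functions that drop out of it.

We have reached our main result. For $r\geq1$, the numbers of hydrostatic (HS), dissipative (D) and non-hydrostatic non-dissipative (ND) transport coefficients of order $r$ are the coefficients of $z^r$ in
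\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
\cN_{\rm HS}&=\av{Z^{-1}\,\PE[\sH]},\\[2pt]
\cN_{\rm D}&=\frac{1-z}{z}\,\av{Z^{-1}\,\PE[\sH]\,\big(\PE[\sX]-1-\sX\big)},\\[2pt]
\cN_{\rm ND}&=\av{Y\,\PE[\sH]\,\big(\PE[\sX]-1\big)}-\cN_{\rm D}.
\end{aligned}\;}
\end{equation}
The characters $\sH$ and $\sX$ are given in \eqref{letters}. For odd $d$ without parity, $W$ also contains the finitely many constants in $\omega$.

\section{Special cases}

Table \ref{tab} lists the results at the first two orders. We derive them below.

\begin{table}[h]
\centering
\begin{tabular}{|ccc|cc|ccc|c|}
\hline
order & $d$ & parity & flat & all & HS & ND & D & total\\
\hline
1 & 2 & yes & 28 & 59 & 3 & 9 & 16 & 28\\
1 & $\geq3$ & yes & 29 & 61 & 3 & 9 & 17 & 29\\
1 & 2 & no & 56 & 119 & 8 & 21 & 28 & 57\\
1 & 3 & no & 46 & 102 & 6 & 16 & 20 & 42\\
\hline
2 & 2 & yes & 171 & 675 & 31 & 208 & 210 & 449\\
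2 & 3 & yes & 225 & 944 & 39 & 272 & 264 & 575\\
2 & $\geq4$ & yes & 227 & 954 & 39 & 272 & 266 & 577\\
2 & 2 & no & 336 & 1337 & 53 & 406 & 427 & 886\\
2 & 3 & no & 378 & 1708 & 61 & 494 & 474 & 1029\\
\hline
\end{tabular}
\caption{Numbers of transport coefficients. The columns ``flat'' and ``all'' count them before the second law is imposed, in flat space and on general backgrounds. The last four columns count those that remain on general backgrounds. The second row agrees with \cite{NSW,AJ}.}
\label{tab}
\end{table}

In flat space the argument of section 2.2 can be run with laboratory time in place of $\sigma$. The letters are then the spatial derivatives of $\phi$, and the coefficients are counted by
\begin{equation}\label{flat}
\cN_{\rm flat}=\av{Y\,\PE[U(Z-1)]}.
\end{equation}
From \eqref{letters}, the hydrostatic letters of the first two orders are
\[
\sH_1=Y+3\Lambda^2V,\qquad \sH_2=(U+Y)S^2V-US^3V .
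\]
Expanding \eqref{all}, \eqref{main} and \eqref{flat} gives
\[
\begin{array}{l|l|l}
 & \text{order 1} & \text{order 2}\\ \hline
\text{flat} & \av{YUV} & \av{Y\,(US^2V+S^2(UV))}\\
\text{HS} & \av{\sH_1-V} & \av{\sH_2+S^2\sH_1-V\sH_1+\Lambda^2V}\\
\text{D} & \av{S^2Y} & \av{(1+V)\Lambda^2Y+S^3Y+\sH_1S^2Y}\\
\text{D}+\text{ND} & \av{Y^2} & \av{Y^2(1+V+\sH_1)+YS^2Y}\\
\text{all}-\text{D}-\text{ND} & \av{Y\sH_1} & \av{Y\,(\sH_2+S^2\sH_1)}
\end{array}
\]

\subsection{Parity-preserving fluids}

We record a representation by the multiplicities of the scalar, vector, traceless symmetric and antisymmetric tensor of $\mathrm{O}(d-1)$. Thus $V=(1,1,0,0)$ and $UV=(4,4,1,1)$. The last two representations are absent for $d=2$. Omitting entries that are not needed, the tensor product rules give
\[
\begin{array}{l|l|l|l}
 & d\geq4 & d=3 & d=2\\ \hline
Y & (4,3,1,0) & (4,3,1,0) & (4,3)\\
\sH_1 & (4,6,1,3) & (4,6,1,3) & (4,6)\\
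\sH_2 & (11,11,8) & (11,11,7) & (10,7)\\
S^2Y & (17,15,11,3) & (17,15,10,3) & (16,12)\\
\Lambda^2Y & (9,15,7,7) & (9,15,7,7) & (9,12)\\
S^2\sH_1 & (38,48,35) & (38,48,28) & (31,24)\\
US^2V+S^2(UV) & (29,30,21) & (29,30,19) & (27,21)\\
\av{S^3Y} & 55 & 54 & 44
\end{array}
\]
The average of a product is the dot product of these multiplicities. For example, at second order in $d=3$,
\[
\text{HS}=11+38-10=39,\qquad \text{D}=33+54+177=264,\qquad \text{D}+\text{ND}=413+123=536 .
\]

The hydrostatic count can be confirmed from the normal form. There are 9 scalars linear in second-order letters other than $\nabla_i\nabla_jT$, and 28 scalars quadratic in first-order letters other than $\partial_iT$. The remaining two are $(\partial T)^2$ and $(v\cdot\partial T)^2$.

Two further checks are available. Removing the charge, so that $U=1+V$ and $Y=V+S^2V$, gives the first-order numbers $2+4+10$ of \cite{dB}. We can also apply the same formulas to the letters of a neutral relativistic fluid in $d=3$. The hydrostatic letters then come from $(T,a,\gamma)$, both $X$ and the flux lie in $S^2V$, and the average is over $\mathrm{O}(3)$. This gives 15 second-order coefficients, of which $3+7=10$ survive, in agreement with \cite{Bha2}.

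\subsection{Broken parity}

For $d=2$ the stabiliser is trivial and the averages are dimensions. These are $2,4,7,10,17$ for $V,U,Y,\sH_1,\sH_2$.

For $d=3$, an average over $\mathrm{SO}(2)$ is twice the average over $\mathrm{O}(2)$ minus the character of a reflection. On $V,U,Y,\sH_1,\sH_2$ this character is $1,3,4,1,8$. The dimensions of the first four, which are needed for the symmetric powers, are $3,5,12,21$.

These data give the remaining rows of table \ref{tab}. In $d=3$ the first-order functional also contains $\int a\wedge da$ and $\int a\wedge d\cA$, each with a constant coefficient.

\subsection{Flat space}

We now impose the second law in flat space only, as in \cite{NSW}. In the density frame, let $\Pi^i_A$ be the corrections to the fluxes of energy, charge and momentum. Set $b=v/T$ and $\lambda^A=(-1/T,\nu,b_i)$. Let $\Sigma$ and $\Omega$ be the symmetric and antisymmetric parts of $\partial_ib_j$. For a constant $\alpha$, take
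\[
S^0=s,\qquad S^i=sv^i-\lambda^A\Pi^i_A+\alpha\,(b^i\partial_jb^j-b^j\partial_jb^i).
\]
The first law and the conservation equations give, exactly,
\begin{equation}\label{korn}
\partial_\mu S^\mu=-\Pi^i_A\,\partial_i\lambda^A+\alpha\big[(\operatorname{tr}\Sigma)^2-|\Sigma|^2+|\Omega|^2\big].
\end{equation}
The last term is the null Lagrangian behind Korn's inequality. Its relativistic counterpart is a known ambiguity of the flat-space entropy current \cite{Rom,BBMY}.

Suppose that the second-order part of \eqref{korn} is positive definite in all the derivatives $\partial_i\lambda^A$, including $\Omega$. Every other term of \eqref{korn} contains at least two letters. The proof of (b) then applies with $\partial_i\lambda^A$ in place of $X$, and with $I$ generated by all the letters. So the second law holds whatever the higher-order fluxes are.

The hypothesis can be met. Choose $\Pi^i_A=-\partial_i\lambda^A$ for energy and charge, a stress correction $-\Sigma_{ij}$, and $\alpha=\frac12$. The quadratic form is then
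\[
|\partial(1/T)|^2+|\partial\nu|^2+\tfrac12\big[|\Sigma|^2+(\operatorname{tr}\Sigma)^2+|\Omega|^2\big].
\]
It stays positive definite under any small change of the first-order coefficients. Therefore \emph{the flat-space second law imposes no equality among transport coefficients at any order}. All the coefficients counted by \eqref{flat} remain independent: 29 at first order and 225 at second order in the parity-preserving theory in $d=3$.

\subsection{Rigid rotation}

The current \eqref{korn} produces entropy in a rigidly rotating fluid, which part (a) of the theorem excludes on general backgrounds. We illustrate the difference at first order with parity preserved. The relations that we obtain must also be contained in the first-order solution of \cite{AJ}, so they serve here as a check.

Take $T$ and $\mu$ constant and $v$ a time-independent rigid motion, and write $c^i=v^k\partial_kv^i=-\frac12\partial_iv^2$. Up to a divergence,
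\[
L_1=f_1\,v\cdot\partial T+f_2\,v\cdot\partial\nu+f_3\,v\cdot\partial v^2 .
\]
On this flow $\nabla\cdot v$ and the three scalars above vanish, so $\delta W_1=\int\sqrt\gamma\,f_3\,\partial_iv^2\,\delta v^i$. Only the momentum density is corrected, by an arbitrary multiple of $c^i$.

The only first-order redefinition that survives on this flow is $\delta v^i=\kappa c^i$. The Landau condition on the energy flux requires $\kappa(Ts+\mu n)=0$, so $\kappa=0$ wherever that frame exists. In the notation of \cite{NSW}, the Landau-frame corrections on the same flow are
\[
\Pi^0{}_j=(\gamma_6-2\gamma_5)\,c^j,\qquad \Pi^i{}_j=(2\gamma_8-\gamma_{13})(v^ic^j+v^jc^i),\qquad \Pi^i=(\gamma_{23}-2\gamma_{22})\,c^i .
\]
The second law on general backgrounds therefore requires
\[
\gamma_{13}=2\gamma_8,\qquad\gamma_{23}=2\gamma_{22}.
\]
The Lorentz-invariant values given in \cite{NSW} satisfy the first relation identically, and the second becomes their condition $\chi=0$. By the previous subsection, neither relation follows from the second law in flat space.

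\section{Discussion}

We have classified hydrodynamics without boosts at every order in derivatives. A strictly dissipative fluid is specified uniquely by a hydrostatic functional and a flux that vanishes in equilibrium. The functions that these contain are counted by \eqref{main}. In $d=3$ with parity, the second law on general backgrounds reduces 944 second-order coefficients to 575. In flat space alone it removes none of the coefficients visible there, at any order.

Our statements concern formal derivative expansions, and say nothing about their convergence. Part (a) of the theorem holds in general, but parts (b) and (c) need a positive definite first-order form. When that form is degenerate, further conditions may arise at higher orders.

We have not imposed Onsager reciprocity or its nonlinear extensions, which can reduce the counts in systems with time-reversal symmetry. We have also excluded anomalies and required a gauge-invariant entropy current. It would be interesting to include these effects, and to find the corresponding generating functions for Lifshitz fluids.

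\begin{thebibliography}{99}
\bibitem{perfect} J.~de Boer, J.~Hartong, N.~A.~Obers, W.~Sybesma and S.~Vandoren, \emph{Perfect fluids}, arXiv:1710.04708; \emph{Hydrodynamic modes of homogeneous and isotropic fluids}, arXiv:1710.06885.
\bibitem{NSW} I.~Novak, J.~Sonner and B.~Withers, \emph{Hydrodynamics without boosts}, arXiv:1911.02578.
\bibitem{dB} J.~de Boer, J.~Hartong, E.~Have, N.~A.~Obers and W.~Sybesma, \emph{Non-boost invariant fluid dynamics}, arXiv:2004.10759.
\bibitem{AJ} J.~Armas and A.~Jain, \emph{Effective field theory for hydrodynamics without boosts}, arXiv:2010.15782.
\bibitem{HMO} C.~Hoyos, A.~Meyer and Y.~Oz, \emph{Parity breaking transport in Lifshitz hydrodynamics}, arXiv:1505.03141.
\bibitem{Ban} N.~Banerjee et al., \emph{Constraints on fluid dynamics from equilibrium partition functions}, arXiv:1203.3544.
\bibitem{Jen} K.~Jensen et al., \emph{Towards hydrodynamics without an entropy current}, arXiv:1203.3556.
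\bibitem{Log} R.~Loganayagam, \emph{Anomaly induced transport in arbitrary dimensions}, arXiv:1106.0277.
\bibitem{HLR} F.~M.~Haehl, R.~Loganayagam and M.~Rangamani, \emph{Adiabatic hydrodynamics: the eightfold way to dissipation}, arXiv:1502.00636.
\bibitem{Bha} S.~Bhattacharyya, \emph{Entropy current and equilibrium partition function in fluid dynamics}, arXiv:1312.0220.
\bibitem{GL} P.~Glorioso and H.~Liu, \emph{The second law of thermodynamics from symmetry and unitarity}, arXiv:1612.07705.
\bibitem{HLMM} B.~Henning, X.~Lu, T.~Melia and H.~Murayama, \emph{Operator bases, S-matrices, and their partition functions}, arXiv:1706.08520.
\bibitem{Bha2} S.~Bhattacharyya, \emph{Constraints on the second order transport coefficients of an uncharged fluid}, arXiv:1201.4654.
\bibitem{GK} S.~Grozdanov and N.~Kaplis, \emph{Constructing higher-order hydrodynamics: the third order}, arXiv:1507.02461.
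\bibitem{Hel} M.~P.~Heller et al., \emph{Hydrodynamic gradient expansion in linear response theory}, arXiv:2007.05524.
\bibitem{GV} S.~Grozdanov and M.~Vrbica, \emph{The algebraic structure of the gradient expansion in linearised classical hydrodynamics}, arXiv:2511.07357.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, arXiv:hep-th/0002245, section 4.5.
\bibitem{BDK} F.~Brandt, N.~Dragon and M.~Kreuzer, \emph{The gravitational anomalies}, Nucl.\ Phys.\ B \textbf{340} (1990) 187; N.~Dragon and F.~Brandt, \emph{BRST symmetry and cohomology}, arXiv:1205.3293; G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in Einstein--Yang--Mills theory}, arXiv:hep-th/9505173.
\bibitem{Wald} R.~M.~Wald, \emph{On identically closed forms locally constructed from a field}, J.\ Math.\ Phys.\ \textbf{31} (1990) 2378.
\bibitem{Rom} P.~Romatschke, \emph{Relativistic viscous fluid dynamics and non-equilibrium entropy}, arXiv:0906.4787.
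\bibitem{BBMY} J.~Bhattacharya, S.~Bhattacharyya, S.~Minwalla and A.~Yarom, \emph{A theory of first order dissipative superfluid dynamics}, arXiv:1105.3733.
\end{thebibliography}

\end{document}
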